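# A short proof of Z.H. Sun's super congruences with Euler and Bernoulli polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a prime $p>3$ and a rational $p$-adic integer $a$, Z.H. Sun evaluated
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\quad\text{and}\quad\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{2k+1}$$
modulo $p^3$ in terms of $E_{p-3}(-a)$ and $B_{p-2}(-a)$, the second sum for $a\not\equiv-\frac12\pmod p$. We obtain the first congruence from Vandermonde's identity and power sums modulo $p$, and deduce the second from the first by induction. The proofs use no harmonic sums and no $p$-adic expansions of binomial coefficients.

## 1. Introduction

Throughout, $p$ is a prime greater than $3$ and $(\frac{\cdot}{p})$ is the Legendre symbol. The congruences
$$\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{16^k}\equiv\Big(\frac{-1}p\Big),\qquad \sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{3k}k}{27^k}\equiv\Big(\frac{-3}p\Big)\pmod{p^2},\tag{1.1}$$
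$$\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{4k}{2k}}{64^k}\equiv\Big(\frac{-2}p\Big),\qquad \sum_{k=0}^{p-1}\frac{\binom{3k}k\binom{6k}{3k}}{432^k}\equiv\Big(\frac{-1}p\Big)\pmod{p^2}\tag{1.2}$$
were predicted by Rodriguez-Villegas [RV] and proved by Mortenson [M1, M2]. Z.W. Sun [Su] refined the first one to the modulus $p^3$ and conjectured refinements of the other three.

These refinements involve the Bernoulli and Euler polynomials, whose generating functions are
$$\frac{ze^{xz}}{e^z-1}=\sum_{n\ge0}B_n(x)\frac{z^n}{n!},\qquad \frac{2e^{xz}}{e^z+1}=\sum_{n\ge0}E_n(x)\frac{z^n}{n!}.$$
We need only the following standard consequences of the definitions (see [MOS]):
$$B_n(x+1)-B_n(x)=nx^{n-1},\qquad E_n(x+1)+E_n(x)=2x^n,\tag{1.3}$$
$$B_n(1-x)=(-1)^nB_n(x),\qquad E_n(1-x)=(-1)^nE_n(x).\tag{1.4}$$

Write $\mathbb Z_p$ for the ring of rational numbers with denominator prime to $p$. A congruence $x\equiv y\pmod{p^r}$ between rational numbers means that $x-y\in p^r\mathbb Z_p$. Both $B_{p-2}(x)$ and $E_{p-3}(x)$ lie in $\mathbb Z_p[x]$, since expanding the generating functions up to $z^{p-2}$ requires no division by $p$. Each $a\in\mathbb Z_p$ can be written uniquely as
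$$a=\langle a\rangle_p+pt,\qquad \langle a\rangle_p\in\{0,1,\ldots,p-1\},\quad t\in\mathbb Z_p.$$

The summands in (1.1) and (1.2) are the values of $\binom ak\binom{-1-a}k$ at $a=-\frac12,-\frac13,-\frac14,-\frac16$. Z.H. Sun [S1] extended these congruences to every $a\in\mathbb Z_p$:
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\equiv(-1)^{\langle a\rangle_p}\pmod{p^2}.\tag{1.5}$$
The main results of his paper [S2] are
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\equiv(-1)^{\langle a\rangle_p}+p^2t(t+1)E_{p-3}(-a)\pmod{p^3}\tag{1.6}$$
and, when $a\not\equiv-\frac12\pmod p$,
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{2k+1}\equiv\frac{1+2t}{1+2a}+p^2\frac{t(t+1)}{1+2a}B_{p-2}(-a)\pmod{p^3}.\tag{1.7}$$

The proofs in [S2] start from recurrences in $a$, whose inhomogeneous term is a product of binomial coefficients that has to be expanded $p$-adically. The initial values at $a=pt$ are found from Wolstenholme's congruences, a long calculation in the case of (1.7). Partial sums of $(-1)^r/r^2$ and $1/r^2$ are then converted into values of Euler and Bernoulli polynomials. Later work on related sums, such as [S3] and [WH], follows the same plan, and we know of no earlier proof of (1.6) or (1.7) by another method.

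For the weaker congruence (1.5), Pan, Tauraso and Wang [PTW, Section 2] found a very short proof. They applied Vandermonde's identity at the two points $\langle a\rangle_p$ and $\langle a\rangle_p-p$, and they also noted that the derivative of the sum with respect to $a$ vanishes modulo $p$. Their argument is our starting point.

Two points do not determine the quadratic Taylor coefficient, which is needed modulo $p^3$. In Section 2 we observe that, because the sum has degree less than $2p$ in $a$, this coefficient can be read off from its values modulo $p$. This gives (1.6) without a recurrence. In Section 3 we deduce (1.7) from (1.6), using only the trivial initial value at $a=0$. Both proofs include the case $a\equiv0\pmod p$.

## 2. The congruence for $\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\pmod{p^3}$

Recall that for every positive integer $m$,
$$\sum_{s=0}^{p-1}s^m\equiv\begin{cases}-1\pmod p&\text{if }p-1\mid m,\\ \phantom{-}0\pmod p&\text{otherwise.}\end{cases}\tag{2.1}$$

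**Lemma 2.1.** *Suppose that $f(x)\in\mathbb Z_p[x]$ has degree less than $2p$ and that $f(r-p)=f(r)$ for $r=0,1,\ldots,p-1$. For every $a=\langle a\rangle_p+pt\in\mathbb Z_p$,*
$$f(a)\equiv f(\langle a\rangle_p)+p^2t(t+1)\sum_{r=0}^{p-1}f(r)(r-a)^{p-3}\pmod{p^3}.$$

*Proof.* Put $n=\langle a\rangle_p$ and write $f(x)=\sum_{j=0}^{2p-1}c_j(x-n)^j$ with $c_j\in\mathbb Z_p$. The equality $f(n-p)=f(n)$ gives $c_1p\equiv c_2p^2\pmod{p^3}$, so
$$f(a)\equiv c_0+c_1pt+c_2p^2t^2\equiv f(n)+p^2t(t+1)c_2\pmod{p^3}.$$

It remains to find $c_2$ modulo $p$. For $0\le r\le p-1$ we have $0=f(r-p)-f(r)\equiv-pf'(r)\pmod{p^2}$, and hence $f'(r)\equiv0\pmod p$. Therefore
$$\begin{aligned}
\sum_{r=0}^{p-1}f(r)(r-a)^{p-3}&\equiv\sum_{r=0}^{p-1}\big(f(r)-(r-n)f'(r)\big)(r-n)^{p-3}\\
&=\sum_{j=0}^{2p-1}(1-j)c_j\sum_{r=0}^{p-1}(r-n)^{j+p-3}\pmod p.
\end{aligned}$$
Since $p>3$, (2.1) shows that the inner sum is $-1$ modulo $p$ for $j=2$ and $j=p+1$, and is $0$ modulo $p$ for all other $j$ in the range. The total is thus congruent to $c_2+pc_{p+1}\equiv c_2\pmod p$. ∎

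**Theorem 2.1** (Z.H. Sun). *For every prime $p>3$ and every $a=\langle a\rangle_p+pt\in\mathbb Z_p$,*
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\equiv(-1)^{\langle a\rangle_p}+p^2t(t+1)E_{p-3}(-a)\pmod{p^3}.$$

*Proof.* The polynomial
$$S(x)=\sum_{k=0}^{p-1}\binom xk\binom{-1-x}k\in\mathbb Z_p[x]$$
has degree $2p-2$ and satisfies $S(x)=S(-1-x)$. For $0\le r\le p-1$, Vandermonde's identity gives
$$S(r)=\sum_{k=0}^r\binom r{r-k}\binom{-1-r}k=\binom{-1}r=(-1)^r.$$
Hence $S(r-p)=S(p-1-r)=(-1)^r=S(r)$, and Lemma 2.1 applies to $S$. By (1.3), the sum in that lemma telescopes:
$$\sum_{r=0}^{p-1}(-1)^r(r-a)^{p-3}=\frac{E_{p-3}(-a)+E_{p-3}(p-a)}2\equiv E_{p-3}(-a)\pmod p.\qquad∎$$

**Remark 2.1.** The evaluation of $c_2$ is an instance of classical Hermite interpolation: over $\mathbb F_p$, a polynomial of degree less than $2p$ is determined by its values and those of its derivative. For a related use of (2.1), in congruences modulo $p^2$, see Grinberg [G, Section 2.4].

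## 3. The congruence for $\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{2k+1}\pmod{p^3}$

Keep $S(x)$ as in Section 2, and put
$$u_k(x)=\binom xk\binom{-1-x}k,\qquad T(x)=\sum_{k=0}^{p-1}\frac{2x+1}{2k+1}\,u_k(x).$$
The next identity is implicit in [S2, (3.2)]. We check it directly, term by term.

**Lemma 3.1.** *We have $T(x)-T(x-1)=S(x)+S(x-1)$.*

*Proof.* From $u_k(x)=(-1)^k(x+k)(x+k-1)\cdots(x-k+1)/k!^2$ we get $(x-k)u_k(x)=(x+k)u_k(x-1)$. Consequently
$$T(x)-S(x)=\sum_{k=0}^{p-1}\frac{2(x-k)}{2k+1}u_k(x)=\sum_{k=0}^{p-1}\frac{2(x+k)}{2k+1}u_k(x-1)=T(x-1)+S(x-1).\qquad∎$$

**Theorem 3.1** (Z.H. Sun). *For every prime $p>3$ and every $a=\langle a\rangle_p+pt\in\mathbb Z_p$,*
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac{2a+1}{2k+1}\equiv1+2t+p^2t(t+1)B_{p-2}(-a)\pmod{p^3}.$$
*In particular, (1.7) holds whenever $a\not\equiv-\frac12\pmod p$.*

*Proof.* Call the right side $R(a)$. Modulo $p^3$, it depends only on $a$ modulo $p^4$. The same is true of the left side $T(a)$, because $pT(x)\in\mathbb Z_p[x]$. We may therefore assume that $a$ is a nonnegative integer and use induction, starting from $T(0)=1=R(0)$. By Lemma 3.1, it suffices to prove that
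$$R(a)-R(a-1)\equiv S(a)+S(a-1)\pmod{p^3}.\tag{3.1}$$

If $p\nmid a$, then $a-1$ has residue $\langle a\rangle_p-1$ and the same $t$ as $a$. Theorem 2.1 and (1.3) give
$$\begin{aligned}
S(a)+S(a-1)&\equiv p^2t(t+1)\big(E_{p-3}(-a)+E_{p-3}(1-a)\big)=2p^2t(t+1)a^{p-3}\pmod{p^3},\\
R(a)-R(a-1)&=p^2t(t+1)\big(B_{p-2}(-a)-B_{p-2}(1-a)\big)=(2-p)p^2t(t+1)a^{p-3},
\end{aligned}$$
so (3.1) holds.

If $p\mid a$, then $a=pt$ and $a-1=(p-1)+p(t-1)$. Setting $x=0$ in (1.3) and (1.4) shows that $E_{p-3}(x)$ and $B_{p-2}(x)$ vanish at $0$ and $1$. They therefore vanish modulo $p$ at $-a$ and $1-a$. By Theorem 2.1 and the definition of $R$,
$$S(a)+S(a-1)\equiv1+(-1)^{p-1}=2,\qquad R(a)-R(a-1)\equiv(2t+1)-(2t-1)=2\pmod{p^3}.$$
So (3.1) holds in this case too. ∎

**Remark 3.1.** For $a\not\equiv0\pmod p$, Theorems 2.1 and 3.1 of [S2] are also stated in a second form. These forms follow from ours, since (1.3), (1.4) and Fermat's little theorem give
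$$E_{p-3}(-a)=E_{p-3}(1+a)\equiv\frac2{a^2}-E_{p-3}(a),\qquad B_{p-2}(-a)=-B_{p-2}(1+a)\equiv\frac2{a^2}-B_{p-2}(a)\pmod p.$$
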